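# The universal algebra of tridiagonal systems: freeness, faithfulness and bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger attached an algebra $T$ to the eigenvalues of a tridiagonal system of diameter $d$. Their $\mu$-conjecture, proved by Ito, Nomura and Terwilliger, says that the corner $R=e_0^*Te_0^*$ is a polynomial ring in $d$ variables. We extend this to a structure theorem for all of $T$, over every field and for all eigenvalue sequences. The module $Te_0^*$ is free of rank $2^d$ over $R$. The algebra $T$ acts on it faithfully, contains a nonzero ideal of $\mathrm{Mat}_{2^d}(R)$, and has an explicit basis. This settles the five further conjectures in the paper of Nomura and Terwilliger. Four are true, and the fifth is false and is replaced by a correct statement.

## 1. Introduction

### The algebra

Let $\mathbb F$ be any field. Let $(\theta_i)_{i=0}^d$ and $(\theta_i^*)_{i=0}^d$ be sequences in $\mathbb F$, each with distinct terms, such that
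$$\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}\quad\text{and}\quad\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}$$
are equal and independent of $i$ for $2\le i\le d-1$.

The algebra $T$ is generated by two families of orthogonal idempotents, $e_0,\dots,e_d$ and $e_0^*,\dots,e_d^*$, each with sum $1$. With $a=\sum\theta_ie_i$ and $a^*=\sum\theta_i^*e_i^*$, the remaining relations are
$$e_i^*a^ke_j^*=0=e_ia^{*k}e_j\qquad(0\le k<|i-j|).$$
The elements $a,a^*$ generate $T$. Every tridiagonal system with these eigenvalue sequences is an irreducible $T$-module. Put
$$R=e_0^*Te_0^*,\qquad W=Te_0^*,\qquad \tau_k(X)=\prod_{i<k}(X-\theta_i),$$
$$y_k=(\theta_0^*-\theta_1^*)\cdots(\theta_0^*-\theta_k^*)\,e_0^*\tau_k(a)e_0^*,\qquad z_k=e_0^*e_ke_0^*.$$

A *word* is a nonempty product of the idempotent generators in which starred and unstarred factors alternate. An integer $r$ is *between* the ordered pair $i,j$ if $i\ge r>j$ or $i\le r<j$. A word with indices $j_1,\dots,j_n$ is *zigzag* if:

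- no $j_m$ is between $j_{m-1},j_{m+1}$; and
- no two consecutive indices $j_{m-1},j_m$ are both between $j_{m-2},j_{m+1}$.

A zigzag word is *feasible* if it ends in $e_0^*$ and its indices are distinct. We call it *reduced* if consecutive indices are distinct.

### Previous results

Nomura and Terwilliger [NT1] conjectured statement (μ) below and showed that it implies the classification of sharp tridiagonal systems. They proved it for $d\le5$ by exhibiting a module of rank $2^d$, and later for $q$-Racah type [NT2]. The strongest general results on $T$ that I know are the following. They are the only external results used in the proofs.

**(μ)** (Ito–Nomura–Terwilliger [INT, Theorem 3.9].) *$R$ is the commutative polynomial algebra on $y_1,\dots,y_d$.*

**(Z)** (Nomura–Terwilliger [NT3, §§7–8].) *The words with a given length, first factor and last factor have the same span as the zigzag words among them.*

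Statement (Z) gave the bound $\rho_i\le\rho_0\binom di$ on the eigenspace dimensions of a tridiagonal pair. We use (Z) only for Theorem B(iii).

For $q$ not a root of unity, bases are known for the $q$-Serre and $q$-Onsager algebras [IT1, IT2, Zh]. In those algebras the generators have no minimal polynomial. For $T$ itself, five conjectures were posed in [NT1, §13], and to my knowledge they have remained open.

### New results

A *monomial* is a formal product of the letters $a,a^*$. We use the same symbol for its image in $T$. Its *blocks* are its maximal runs of equal letters, and its *signature* $(k_1,\dots,k_p)$ lists their lengths from left to right. A monomial is *standard* if all $k_i\le d$ and there is no $i$ with $k_{i-1}\ge k_i<k_{i+1}$. Thus the signature first increases strictly and then decreases weakly. The monomial $1$ is standard.

For $d=0$ we have $T=\mathbb F$, so let $d\ge1$.

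**Theorem A.**

(i) *$W$ is a free right $R$-module of rank $2^d$. The modules $e_iW$ and $e_i^*W$ are free of rank $\binom di$.*

(ii) *The action $T\to\mathrm{End}_R(W)\cong\mathrm{Mat}_{2^d}(R)$ is injective, and there is a nonzero $\Delta\in R$ with*
$$\Delta\,\mathrm{Mat}_{2^d}(R)\subseteq T\subseteq \mathrm{Mat}_{2^d}(R).$$
*In particular $T$ is prime and $T[\Delta^{-1}]\cong\mathrm{Mat}_{2^d}(R[\Delta^{-1}])$.*

(iii) *The standard monomials form a basis of $T$. Filter $T$ by degree in $a,a^*$. Then the associated graded algebra has Hilbert series $\prod_{k=1}^d\frac{1+t^k}{1-t^k}$.*

**Theorem B.**

(i) *The feasible zigzag words form an $R$-basis of $W$.*

(ii) *The zigzag words that end in $e_0^*$ and involve neither $e_0$ nor $e_d^*$ form an $\mathbb F$-basis of $W$.*

(iii) *The reduced zigzag words with starred first factor form a basis of $T$. For each $n$, the zigzag words of length $n$ with starred first factor are linearly independent.*

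(iv) *For $d\ge2$, the zigzag words involving neither $e_0$ nor $e_d^*$ are linearly dependent.*

Parts B(ii), A(ii), B(i) and A(i) prove Conjectures 13.6, 13.7, 13.12 and 13.13 of [NT1], respectively. Conjecture 13.5 asserts that, for all $r,s$, the zigzag words avoiding $e_r,e_s^*$ form, together with $1$, a basis of $T$. Part B(iv) disproves it, and B(iii) replaces it. Section 6 gives consequences for tridiagonal pairs and for the center of $T$.

The shape of the standard monomials, and the idea of rewriting three consecutive blocks, come from the $q$-Serre case in [IT1]. The spaces $U_h$ below follow the split decomposition of [ITT]. The new ingredients are an interpolation lemma valid for all eigenvalue sequences and a leading-term calculation for a linear map $\varphi:T\to R$.

We use three facts that are immediate from the presentation.

- **Characters.** For any $r,s$ there is a homomorphism $T\to\mathbb F$ sending $e_r$ and $e_s^*$ to $1$.
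- **Restriction.** For an interval $I\subseteq[0,d]$, killing all $e_i,e_i^*$ with $i\notin I$ gives the algebra $T_I$ attached to the subsequences indexed by $I$.
- **Reflection.** The relabelling $e_i\leftrightarrow e^*_{d-i}$ identifies $T$ with the algebra attached to $(\theta^*_{d-i})$, $(\theta_{d-i})$. So every general statement has a reflected version.

## 2. Straightening

For a monomial $w$ with signature $(k_1,\dots,k_p)$, define its *weight*
$$\nu(w)=\Big(\sum k_i,\ -\sum k_i^2\Big)\in\mathbb Z^2 .$$
Order $\mathbb Z^2$ lexicographically. Only finitely many monomials have weight below a given one. Also
$$\nu(uv)\le\nu(u)+\nu(v),$$
with strict inequality exactly when the last block of $u$ merges with the first block of $v$.

Let $T_{<w}$ be the span of the monomials that have smaller weight than $w$ and at most as many blocks as $w$.

**Lemma 2.1.** *Fix $1\le b\le d$, and call $X^mY^n$ admissible if $m<b$ or $n\le b$. Let $P_N$ be the space of functions on*
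$$\Gamma=\{(\theta_i,\theta_j):|i-j|\le b\}$$
*given by polynomials of total degree at most $N$. Then the admissible $X^mY^n$ with $m,n\le d$ and $m+n\le N$ form a basis of $P_N$.*

*Proof. Independence.* This part uses only that the $\theta_i$ are distinct. Let $f$ be a combination of the listed monomials that vanishes on $\Gamma$.

For an interval $I$ and $i\in I$, put $c_i^I=\prod_{k\in I\setminus\{i\}}(\theta_i-\theta_k)^{-1}$. The divided difference $g\mapsto\sum_{i\in I}c_i^Ig(\theta_i)$ kills polynomials of degree less than $|I|-1$. By admissibility,
$$\sum_{i\in I,\ j\in J}c_i^Ic_j^Jf(\theta_i,\theta_j)=0\qquad\text{if }|I|=b+1,\ |J|=b+2. \tag{1}$$

We show that $f(\theta_i,\theta_j)=0$ for all $i,j$, by induction on $|i-j|$.

- If $j-i>b$, take $I=[i,i+b]$ and $J=[j-b-1,j]$.
- If $i-j>b$, take $I=[i-b,i]$ and $J=[j,j+b+1]$.

In both cases every other $(i',j')\in I\times J$ has $|i'-j'|<|i-j|$, so (1) gives the claim. Since $f$ has degree at most $d$ in each variable, $f=0$.

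*Spanning.* It remains to bound $\dim P_N$ by the number of listed monomials. The hypothesis on the $\theta_i$ gives $\beta,\gamma\in\mathbb F$ with
$$\theta_{i+1}=\beta\theta_i-\theta_{i-1}+\gamma\qquad(1\le i\le d-1).$$
Take indeterminates $B,C,t_0,t_1$, and define $t_{i+1}=Bt_i-t_{i-1}+C$ for all $i\ge1$. These polynomials are distinct, since $t_i$ has degree $i-1$ in $B$ for $i\geq1$.

The number $\dim P_N$ is the rank of an evaluation matrix, and rank cannot increase under specialization. So it suffices to prove the bound with $t_i$ in place of $\theta_i$, over an algebraic closure of $\mathbb F(B,C,t_0,t_1)$.

There $t_i=\alpha+\alpha'q^i+\alpha''q^{-i}$, where $q+q^{-1}=B$. The points $(t_i,t_j)$ with $|i-j|=k\ge1$ lie on the conic
$$(X-\alpha)^2-(q^k+q^{-k})(X-\alpha)(Y-\alpha)+(Y-\alpha)^2+\alpha'\alpha''(q^k-q^{-k})^2=0.$$
Multiplying these equations for $1\le k\le b$ by $X-Y$, we get a polynomial of degree $2b+1$ that vanishes on
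$$\Gamma'=\{(t_i,t_j):0\le i,j\le\max(d,N),\ |i-j|\le b\}.$$
So the functions of degree at most $N$ on $\Gamma'$ form a space of dimension at most $\sum_{k=0}^N\min(k+1,2b+1)$. This is the number of all admissible monomials of degree at most $N$. By the first part they are independent on $\Gamma'$, so they span that space.

Now restrict to indices $i,j\le d$, and reduce modulo $\prod_{i=0}^d(X-t_i)$ and $\prod_{i=0}^d(Y-t_i)$. Lowering exponents preserves admissibility, so the listed monomials span. ∎

Let $\sim$ be the equivalence relation on monomials generated by the following *move*: keep the first letter, and replace three consecutive entries $(b,b,c)$ of the signature by $(c,b,b)$, where $b<c$. Equivalent monomials have the same multiset of block lengths. Hence they have the same weight and the same space $T_{<w}$.

**Lemma 2.2.**

(i) *If $w\sim w'$, then $w\in cw'+T_{<w}$ for some nonzero $c\in\mathbb F$.*

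(ii) *If $w$ is not equivalent to a standard monomial, then $w\in T_{<w}$.*

*Proof.* Each of $a,a^*$ satisfies a monic polynomial of degree $d+1$. So if $w$ has a block longer than $d$, its whole class lies in $T_{<w}$, and both claims hold. Assume that all blocks have length at most $d$.

Consider three consecutive blocks $a^ma^{*b}a^n$ of $w$ with $m\ge b<n$. The case with $a,a^*$ interchanged is the same. If $f=\sum f_{kl}X^kY^l$ vanishes on $\Gamma$, then
$$\sum f_{kl}\,a^ka^{*b}a^l=\sum_{i,j}f(\theta_i,\theta_j)\,e_ia^{*b}e_j=0.$$

Put $N=m+n$ and expand $X^mY^n$ in the basis of Lemma 2.1. This writes $w$ as a combination of the monomials $w_{kl}$ obtained by replacing the exponents $m,n$ by admissible $k,l\le d$ with $k+l\le N$. None has more blocks than $w$.

If $k+l<N$, then $\nu(w_{kl})<\nu(w)$. The same holds if $k+l=N$ and $\min(k,l)<\min(m,n)$. Indeed, then $k^2+l^2>m^2+n^2$, and any merging of blocks only lowers the weight further.

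Admissible pairs have $\min(k,l)\le b$. Therefore
$$m>b\quad\Longrightarrow\quad w\in T_{<w}. \tag{2}$$

If $m=b$, we obtain $w\in c\,w_{nb}+T_{<w}$, where $c$ is the coefficient of $X^nY^b$ in the expansion. Suppose $c=0$. Then, modulo $P_{N-1}$, the function $X^bY^n$ is a combination of the $X^kY^l$ with $k+l=N$, $k,l\le d$ and $\min(k,l)<b$. This contradicts Lemma 2.1 with $X$ and $Y$ interchanged. So $c\ne0$, which proves (i).

For (ii), by (i) we may assume that $w$ has the lexicographically largest signature in its class. As $w$ is not standard, its signature has consecutive entries $m\ge b<n$. Maximality excludes $m=b$, so (2) applies. ∎

Read a monomial $w$ from right to left as a path starting at height $0$, where $a$ is a step up and $a^*$ is a step down. Set $\theta_h=\theta_h^*=0$ for $h\notin[0,d]$. Define $\widehat w\in T$ by replacing each letter whose step starts at height $h$ by $a-\theta_h$ or $a^*-\theta_h^*$, respectively.

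Deleting letters cannot increase the number of blocks, so $\widehat w-w\in T_{<w}$. Lemma 2.2 and induction on the weight now give the following.

**Corollary 2.3.** *Every monomial $w$ is a combination of standard monomials $s$ that have $\nu(s)\le\nu(w)$ and at most as many blocks as $w$. It is also a combination of the elements $\widehat s$ for such $s$.*

## 3. The map $\varphi$ and its leading terms

For $h\in\mathbb Z$, define the right $R$-modules
$$F_h=\sum_{i\le h}e_i^*W,\qquad F^h=\sum_{i\ge h}e_iW,\qquad U_h=F_h\cap F^h .$$
The defining relations give
$$aF_h\subseteq F_{h+1},\quad (a^*-\theta_h^*)F_h\subseteq F_{h-1},\quad (a-\theta_h)F^h\subseteq F^{h+1},\quad a^*F^h\subseteq F^{h-1}. \tag{3}$$
Hence $(a-\theta_h)U_h\subseteq U_{h+1}$ and $(a^*-\theta_h^*)U_h\subseteq U_{h-1}$. Also $U_0=R$, and $U_h=0$ for $h\notin[0,d]$.

It follows that $\widehat we_0^*\in U_h$ if the path of $w$ ends at height $h$, and that $\widehat we_0^*=0$ if the path leaves $[0,d]$. For $w=a^{*k}a^k$, the element $\widehat we_0^*$ lies in $R$, so
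$$\widehat we_0^*=e_0^*(a^*-\theta_1^*)\cdots(a^*-\theta_k^*)\tau_k(a)e_0^*=y_k. \tag{4}$$

For $S=\{k_1<\dots<k_p\}\subseteq[1,d]$, let $v_S$ be the monomial with signature $(k_1,\dots,k_p)$ that ends in $a$, with $v_\emptyset=1$. Its path ends at height
$$h(S)=k_p-k_{p-1}+k_{p-2}-\cdots,$$
which is positive unless $S=\emptyset$. Put $\xi_S=\widehat v_Se_0^*\in U_{h(S)}$.

We have $h(S\cup\{d\})=d-h(S)$ for $d\notin S$. By induction on $d$, exactly $\binom di$ sets $S$ have $h(S)=i$.

For a partition $\lambda$ with parts $d\ge\lambda_1\ge\dots\ge\lambda_m\ge1$, possibly empty, put
$$w_\lambda=a^{*\lambda_1}a^{\lambda_1}\cdots a^{*\lambda_m}a^{\lambda_m},\qquad y_\lambda=y_{\lambda_1}\cdots y_{\lambda_m},\qquad \nu(y_\lambda)=\nu(w_\lambda).$$
By (μ), the $y_\lambda$ form a basis of $R$. The weight is additive on their products.

**Lemma 3.1.** *Let $s$ be a standard monomial whose path never goes below $0$. Then $s=v_Sw_\lambda$ for some $S$ and $\lambda$, and $\widehat se_0^*=\xi_Sy_\lambda$.*

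*Proof.* If $s\ne1$, it ends in $a$. If its signature $(k_1,\dots,k_p)$ is strictly increasing, then $s=v_S$.

Otherwise $k_{p-1}\ge k_p$, and the path condition forces $k_{p-1}=k_p=k$. So $s=s'a^{*k}a^k$, where $s'$ satisfies the same hypotheses. By (4), $\widehat se_0^*=\widehat{s'}e_0^*y_k$. Now induct. The parts of $\lambda$ weakly decrease because $s$ is standard. ∎

By Corollary 2.3 and Lemma 3.1,
$$W=\sum_S\xi_SR=\sum_hU_h. \tag{5}$$
Since $e_0U_h=0$ for $h>0$, we get $e_0W=e_0R$.

The character sending $e_0,e_0^*$ to $1$ shows that $z_0\ne0$. As $R$ is a domain, the map $\rho\mapsto e_0\rho$ is injective on $R$. So we may define a linear map $\varphi:T\to R$ by
$$e_0\,t\,e_0^*=e_0\,\varphi(t).$$
It satisfies $\varphi(t\rho)=\varphi(t)\rho$ for $\rho\in R$. For standard $s$, Lemma 3.1 gives
$$\varphi(\widehat s)=\begin{cases}y_\lambda&\text{if }s=w_\lambda,\\ 0&\text{if $s$ is not of this form.}\end{cases} \tag{6}$$

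**Lemma 3.2.** *Let $w$ be a monomial. If $y_\lambda$ occurs in $\varphi(w)$, then $\nu(y_\lambda)\le\nu(w)$. If $\nu(y_\lambda)=\nu(w)$, then $y_\lambda$ occurs in $\varphi(w)$ if and only if $w\sim w_\lambda$.*

*Proof.* The first claim follows from Corollary 2.3 and (6).

Suppose $\nu(y_\lambda)=\nu(w)$. By the first claim, $y_\lambda$ does not occur in any element of $\varphi(T_{<w})$. If $w\sim w_\lambda$, Lemma 2.2 gives $w\in c\,\widehat w_\lambda+T_{<w}$ with $c\neq0$. Otherwise it gives either $w\in T_{<w}$, or $w\in c\,\widehat s+T_{<w}$ with $s$ standard and $s\ne w_\lambda$. In each case apply (6). ∎

We also need a simple criterion for equivalence.

**Pairing rule.** *Suppose that $w$ begins with $a^*$ and has no block longer than $d$. Suppose that its signature can be emptied by repeatedly deleting two adjacent entries, both equal to the current minimum. Then $w\sim w_\lambda$ for some $\lambda$.*

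Indeed, such a pair can be moved past any entry. Move it to the right end and repeat with the remaining entries.

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $t$ be a linear combination of distinct standard monomials, with coefficients not all zero. Then $\varphi(utv)\ne0$ for some monomials $u,v$.*

*Proof.* Among the monomials with nonzero coefficient in $t$, choose $s$ of maximal weight. If $s=1$, then $t$ is a nonzero scalar and we take $u=v=1$.

Otherwise write the signature of $s$ as $(\alpha,M^r,\gamma)$. Here $M$ is the largest entry, repeated $r\ge1$ times. The sequence $\alpha$ is strictly increasing, $\gamma$ is weakly decreasing, and both have entries less than $M$.

Let a bar denote reversal. Choose $u$ with signature $(M^i,\bar\alpha)$ and $v$ with signature $(\bar\gamma,M^j)$, so that no blocks merge in $usv$. Choose $i,j\in\{1,2\}$ so that $u$ begins with $a^*$ and $v$ ends with $a$. Then $usv$ has signature
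$$(M^i,\bar\alpha,\alpha,M^r,\gamma,\bar\gamma,M^j),$$
which has an even number of entries. By the pairing rule, $usv\sim w_\lambda$ for some $\lambda$. By Lemma 3.2, $y_\lambda$ occurs in $\varphi(usv)$.

Suppose that $y_\lambda$ occurs in $\varphi(us'v)$, where $s'$ has nonzero coefficient in $t$. It suffices to show that $s'=s$. We have
$$\nu(y_\lambda)\le\nu(us'v)\le\nu(u)+\nu(s')+\nu(v)\le\nu(usv)=\nu(y_\lambda),$$
so equality holds throughout. Thus no blocks merge in $us'v$, and $s'$ has the same first letter as $s$. Lemma 3.2 gives $us'v\sim w_\lambda\sim usv$. So $s'$ has the same multiset of block lengths as $s$. Write its signature as $(\alpha',M^r,\gamma')$.

For $k<M$, count the entries equal to $k$ that lie to the left of the $(i+1)$-st entry $M$. A move preserves the parity of this number, since smaller entries pass an entry $M$ only in equal pairs. For $usv$ the number is even. Hence $k$ occurs an even number of times in $(\bar\alpha,\alpha')$.

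Both $\alpha$ and $\alpha'$ are strictly increasing, so $\alpha'=\alpha$. Comparing multisets gives $\gamma'=\gamma$. Thus $s'=s$. ∎

For $S=\{k_1<\dots<k_p\}$, let $u_S$ be the monomial with signature $(k_p,\dots,k_1)$ that begins with $a^*$, with $u_\emptyset=1$. Define a $2^d\times2^d$ matrix $G$ over $R$ by
$$G_{S,S'}=\varphi(u_S\,\xi_{S'}).$$

**Proposition 4.2.** $\det G\ne0$.

*Proof.* Put $\nu_S=\nu(u_S)=\nu(v_S)$ and $y_S=\prod_{k\in S}y_k$. The difference $\widehat v_{S'}-v_{S'}$ is a combination of shorter monomials. By Lemma 3.2, every $y_\lambda$ occurring in $G_{S,S'}$ has weight at most $\nu_S+\nu_{S'}$.

Equality requires that no blocks merge in $u_Sv_{S'}$ and that $u_Sv_{S'}\sim w_\lambda$. Each block length then occurs an even number of times, which forces $S=S'$ and $y_\lambda=y_S$. Conversely, $y_S$ does occur in $G_{S,S}$, by the pairing rule and Lemma 3.2.

So in the expansion of $\det G$, only the identity permutation contributes in weight $2\sum_S\nu_S$. Its contribution is a nonzero multiple of $\prod_Sy_S$. ∎

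**Proof of A(i).** If $\xi=\sum\xi_{S'}\rho_{S'}$ with $\rho_{S'}\in R$, then $\varphi(u_S\xi)=\sum G_{S,S'}\rho_{S'}$. By Proposition 4.2 and (5), the $\xi_S$ form an $R$-basis of $W$. The same formula shows that $e_0T\xi=0$ implies $\xi=0$.

By (3), the space $N=\sum_h(F_h\cap F^{h+1})$ is a $T$-submodule of $W$. It lies in $F^1$, so $e_0TN=0$. Hence $N=0$, and $F_h\cap F^{h+1}=0$ for all $h$.

We have
$$U_0+\dots+U_h\subseteq F_h,\qquad U_{h+1}+\dots+U_d\subseteq F^{h+1}.$$
By (5), both inclusions are equalities and $W=\bigoplus_hU_h$. Thus $U_h$ is free on the $\binom dh$ elements $\xi_S$ with $h(S)=h$. Finally,
$$e_h^*W\cong F_h/F_{h-1}\cong U_h\cong F^h/F^{h+1}\cong e_hW.$$

**Proof of A(iii).** The standard monomials are independent by Proposition 4.1. By Corollary 2.3, those of length at most $n$ span all monomials of length at most $n$. The standard monomials with largest block $M$ have generating function
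$$\frac{2t^M}{1-t^M}\prod_{k<M}\frac{1+t^k}{1-t^k}=\prod_{k\le M}\frac{1+t^k}{1-t^k}-\prod_{k<M}\frac{1+t^k}{1-t^k}.$$
Sum over $1\le M\le d$ and add $1$.

**Proof of A(ii).** If $tW=0$, then $\varphi(utv)=0$ for all $u,v$. So $t=0$ by A(iii) and Proposition 4.1. Identify $T$ with its image in $\mathrm{Mat}_{2^d}(R)$, using the basis $\xi_S$.

For $\rho\in R$, the element $\xi_S\rho\,e_0u_{S'}$ of $T$ sends $\xi_{S''}$ to $\xi_S\,\rho z_0G_{S',S''}$. Its matrix is $\rho z_0E_{S,S'}G$, where $E_{S,S'}$ is a matrix unit. So $T\supseteq z_0\mathrm{Mat}_{2^d}(R)\,G$. Using the adjugate of $G$, we may take
$$\Delta=z_0\det G.$$
The last two assertions follow from the inclusions, since $R$ is a domain. ∎

## 5. Proof of Theorem B

The *steps* of a word with indices $j_1,\dots,j_n$ are the numbers $\ell_m=j_{m+1}-j_m$. As in [NT3, §7], a word is zigzag if and only if:

- **(a)** each nonzero step $\ell_m$ with $m\ge2$ is immediately preceded by a nonzero step of the opposite sign; and
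- **(b)** there is no $m$ with $|\ell_{m-1}|\ge|\ell_m|<|\ell_{m+1}|$.

Indeed, (a) restates the first zigzag condition. Assume (a), and consider four consecutive indices $j_1,\dots,j_4$. If $\ell_3=0$, they violate neither (b) nor the second zigzag condition. If $\ell_3>0$, then $j_1<j_2>j_3<j_4$. In that case $j_2,j_3$ are both between $j_1,j_4$ exactly when $j_1\le j_3$ and $j_2<j_4$, that is, when $|\ell_1|\ge|\ell_2|<|\ell_3|$. The case $\ell_3<0$ is symmetric.

Call a zigzag word a *spiral* if its last index is $0$ and no other index is $0$. The steps of a spiral alternate in sign, and its last step is longer than the previous one. By (b), its step lengths increase strictly.

Every $S\subseteq[1,d]$ is the set of step lengths of exactly one such index sequence. That sequence has distinct terms and starts at $h(S)$. For $S\ne\emptyset$, its largest term is $\max S$. Consequently:

- The feasible words are the spirals ending in $e_0^*$. There is one for each $S$. We call it $f_S$, and it has length $|S|+1$.
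- Exactly $\binom di$ spirals begin with a given generator of index $i$.

**Proof of B(i).** We induct on $d$, the case $d=0$ being trivial. Only $S=\{d\}$ has $h(S)=d$, and $\xi_{\{d\}}=\tau_d(\theta_d)e_de_0^*$. Hence
$$e_dW=U_d=e_dR,\qquad e_d^*W=e_d^*U_d=e_d^*e_dR .$$
So the kernel $K$ of $T\to T_{[0,d-1]}$ satisfies $Ke_0^*=Te_dR$. The induction hypothesis gives
$$W=\sum_{d\notin S}f_SR+Te_dR. \tag{7}$$
The reflected version of (7) is
$$Te_d=\sum_{d\notin S}\tilde f_S\tilde R+Te_0^*\tilde R,$$
where $\tilde R=e_dTe_d$ and $\tilde f_S$ is the reflection of $f_S$.

Now $\tilde RR\subseteq e_dW=e_dR$ and $\tilde f_Se_0^*=f_{S\cup\{d\}}$. Also $e_0^*e_de_0^*$ is a scalar multiple of $y_d$. Substituting into (7), we obtain
$$W=\sum_Sf_SR+Wy_d. \tag{8}$$

Write $f_{S'}=\sum_S\xi_SC_{S,S'}$ with $C_{S,S'}\in R$. By (8), the matrix $C$ is invertible modulo $y_d$, so $\det C\ne0$.

The word $f_{S'}$ is a combination of elements $we_0^*$, where $w$ is a monomial with at most $|S'|$ blocks. If $\lambda$ has $m$ parts, then $v_Sw_\lambda$ has $|S|+2m$ blocks. By Corollary 2.3 and Lemma 3.1, each nonzero $C_{S,S'}$ has total degree at most $(|S'|-|S|)/2$ in $y_1,\dots,y_d$. These bounds sum to $0$ along any permutation. So $\det C$ is a nonzero constant, and $C$ is invertible.

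**Proof of B(ii).** Take a zigzag word that ends in $e_0^*$ and avoids $e_0$. Its initial segment up to the first $e_0^*$ is some $f_S$.

Suppose that the word continues. Its last step is nonzero, so all its steps are nonzero and alternate in sign. After the first $e_0^*$ comes a step up from $0$, followed by a step that cannot be longer. By (b), the step lengths weakly decrease from there on. So the starred indices weakly increase from there on. The last one is $0$, so they are all $0$. The word is therefore
$$f_S\,z_{k_1}\cdots z_{k_m},\qquad d\ge k_1\ge\dots\ge k_m\ge1,\quad m\ge0 .$$
Conversely, every such word is zigzag and avoids both $e_0$ and $e_d^*$.

Since $\tau_i(a)=\sum_{k\ge i}\tau_i(\theta_k)e_k$, the elements $z_1,\dots,z_d$ are related to $y_1,\dots,y_d$ by an invertible triangular matrix. So the products $z_{k_1}\cdots z_{k_m}$ form a basis of $R$. Now apply B(i).

**Proof of B(iii).** *Step 1: spirals.* Let $g$ be a generator of index $i$. Let $\sigma$ range over the spirals beginning with $g$, and let $\epsilon_\sigma\in\{e_0,e_0^*\}$ be the last factor of $\sigma$.

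By (Z), $gW$ is spanned by zigzag words from $g$ to $e_0^*$. Each of these begins with a spiral, and $\epsilon_\sigma W=\epsilon_\sigma R$. So the $\binom di$ elements $\sigma e_0^*$ generate $gW$ over $R$. By A(i), they form a basis.

Suppose that $\sum_\sigma\sigma t_\sigma=0$ with $t_\sigma\in T$. Applying this to $W$ gives $\epsilon_\sigma t_\sigma W=0$ for each $\sigma$. By faithfulness,
$$\sum_\sigma\sigma t_\sigma=0\quad\Longrightarrow\quad\epsilon_\sigma t_\sigma=0\ \text{ for all }\sigma. \tag{9}$$
A word $\epsilon\epsilon'$ with indices $0,d$ is the reflection of a spiral. So the reflected version of (9) gives
$$\epsilon\epsilon't=0\quad\Longrightarrow\quad\epsilon't=0. \tag{10}$$

*Step 2: the reduced zigzag words beginning with a given generator are independent.* We induct first on $d$, and then on the greatest length of a word in a relation. For $d=0$ there is only one such word, and it equals $1$.

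Let $d\ge1$, and take a nontrivial relation in which all coefficients are nonzero. If one of its words avoids the index $0$ or the index $d$, then restriction to $T_{[1,d]}$ or $T_{[0,d-1]}$ gives a nontrivial relation there. This contradicts the induction hypothesis. So every word in the relation contains both indices.

By (a) and (b), all indices of a zigzag word lie in the interval traversed by its first longest step. The indices before that step lie in the interior of the interval. So each word in the relation factors as $\omega\omega'$, where $\omega$ ends at the first index in $\{0,d\}$ and $\omega'$ begins with the other of these two indices.

Collect terms to get $\sum_\omega\omega t_\omega=0$. Each $t_\omega$ is a nontrivial combination of shorter reduced zigzag words, all with the same first factor $g_\omega$.

Put $\sigma=\omega$ if $\omega$ ends at index $0$, and $\sigma=\omega g_\omega$ if it ends at index $d$. These are distinct spirals, and $\omega t_\omega=\sigma t_\omega$. We get $t_\omega=0$, by (9) and (10) in the first case and by (9) in the second. This contradicts the induction hypothesis.

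*Step 3: counting.* Let $V_n$ be the span of the words of length $n$ with starred first factor. Each family of idempotents sums to $1$, so $V_n\subseteq V_{n+1}$ and $T=\bigcup_nV_n$. By (Z), $V_n$ is spanned by the zigzag words of length $n$ with starred first factor.

By (a), zero steps occur only at the end of a zigzag word. Deleting them gives a bijection from this spanning family to the reduced zigzag words of length at most $n$ with starred first factor. The latter words lie in $V_n$. They are independent by Step 2, because $T=\bigoplus_ie_i^*T$. Hence both families are bases of $V_n$.

**Proof of B(iv).** We have $e_0^*\tau_{d-1}(a)e_d^*=0$ and $e_d^*=1-\sum_{j<d}e_j^*$. Therefore
$$\sum_{k=d-1}^{d}\tau_{d-1}(\theta_k)\Big(e_0^*e_k-\sum_{j=0}^{d-1}e_0^*e_ke_j^*\Big)=0 .$$
The coefficients are nonzero, and the words are zigzag because $j\le k$. For $d\ge2$ they involve neither $e_0$ nor $e_d^*$. ∎

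## 6. Two consequences

For $\zeta\in\mathbb F^d$, put $W_\zeta=W/\sum_kW(y_k-\zeta_ke_0^*)$. This is the module $M$ of [NT1, §8], which was shown there to be finite-dimensional and was used to derive the classification.

**Corollary 6.1.** *The module $W_\zeta$ has dimension exactly $2^d$ for every $\zeta$. If $\Delta(\zeta)\ne0$, it is a sharp tridiagonal system with split sequence $(1,\zeta_1,\dots,\zeta_d)$ and shape $\rho_i=\binom di$. Hence, over an infinite field, the bound of [NT3] is attained for every pair of eigenvalue sequences as in Section 1.*

*Proof.* By A(i), $e_iW_\zeta$ and $e_i^*W_\zeta$ have dimension $\binom di$. If $\Delta(\zeta)\ne0$, then A(ii) shows that $T$ acts on $W_\zeta$ as the full matrix algebra, so $W_\zeta$ is irreducible. The tridiagonal conditions follow from the relations of $T$. Finally, $y_k$ acts on $e_0^*W_\zeta$ as $\zeta_k$, which is the definition of the split sequence. ∎

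Examples of binomial shape were previously obtained from tensor products; see [IT2] and the announcement over $\mathbb C$ in [It]. Corollary 6.1 has no restriction on the type or the characteristic.

**Corollary 6.2.** *The center $Z(T)$ is a subalgebra of $R$ containing $\Delta R$. For $d\ge2$, the algebra $T$ is not left Noetherian and $Z(T)$ is not finitely generated.*

*Proof.* A central element commutes with $\Delta\,\mathrm{Mat}_{2^d}(R)$, so it is a scalar matrix. With A(ii), this gives the first claim. The embedding into $R$ is $z\mapsto ze_0^*$.

Let $d=2$. We have $(a-\theta_1)\xi_{\{1\}}=\xi_{\{2\}}$. Since $U_2=\xi_{\{2\}}R$, we also have $(a-\theta_1)\xi_{\{1,2\}}=\xi_{\{2\}}\kappa$ for some $\kappa\in R$. Put
$$\eta=\xi_{\{1,2\}}-\xi_{\{1\}}\kappa,\qquad \pi=y_2-y_1\kappa.$$
Then $(a-\theta_1)\eta=0$, and (4) gives $(a^*-\theta_1^*)\eta=\pi$. So $T$ acts through a single character on the image of $\eta R$ in $W/W\pi$.

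This image is isomorphic to $R/\pi R$, which is infinite-dimensional because $\pi$ has no constant term. Hence the left ideal $W$ is not a Noetherian module. Moreover, every central element is congruent to a constant modulo $\pi$.

For general $d\ge2$, restrict to $T_{[0,2]}$. This shows that $T$ is not left Noetherian. It also shows that $R$ has an infinite-dimensional quotient algebra in which the image of $Z(T)$ is $\mathbb F$. So $R$ is not a finitely generated $Z(T)$-module. The ideal $\Delta R$ of $Z(T)$ is isomorphic to $R$ as a module, so $Z(T)$ is not Noetherian. Hence it is not a finitely generated algebra. ∎

This partly answers Problem 13.14 of [NT1]. We do not determine $Z(T)$ exactly.
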